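\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\calE{\mathcal{E}}
\def\End{\operatorname{End}}
\def\Span{\operatorname{span}}

\begin{document}

\title[The isomorphism problem for families of totally real fields]
{The isomorphism problem for families of totally real fields
with parametric units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Okazaki proved that only finitely many of the simplest cubic fields of
D.~Shanks coincide, apart from one obvious symmetry. The same is known for a few
other families, each treated on its own. We prove it, in an effective form, for
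every one-parameter family of number fields of degree $d\ge3$ which has $d-1$
independent parametric units. This covers the cyclic quintic fields of
E.~Lehmer, the cyclic quartic fields of L.~Washington and the fields of
Ankeny, Brauer and Chowla in every degree $d\ge 3$. We also describe, up to an
effectively bounded set, all coincidences between two such families.
\end{abstract}

\maketitle

\noindent{\tt Key words:} Field isomorphism problem, simplest fields,
parametric units, linear forms in logarithms.

\smallskip
\noindent{\tt AMS Classification:} Primary: 11R27, \quad
Secondary: 11D61, 11J86, 11R21.

\section{Introduction}

In 1974, D.~Shanks \cite{Sh} studied the cyclic cubic fields defined by
$$
X^3-mX^2-(m+3)X-1\qquad(m\in\Z).
$$
The parameters $m$ and $-3-m$ give the same field. R.~Okazaki proved that for
$-1\le m<n$ there are exactly eleven coincidences, the largest parameter
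involved being $2389$; a proof was published in 2011 by A.~Hoshi \cite{H3}.
The same question, for an arbitrary family, is called the \emph{field
isomorphism problem}. It was solved for the simplest sextic fields by Hoshi
\cite{H6}. In 2026, it was solved for the simplest quartic fields by
Z.-L.~Zhang \cite{Z}, and for the non-Galois cubic fields defined by
$X(X-1)(X+m)-1$ by J.~Lu \cite{Lu}, who thereby proved a conjecture of Nagell.

The quintic analogue of the family of Shanks was found in 1988 by E.~Lehmer
\cite{Le}. It is given by
\begin{equation}\label{eq:lehmer}
\begin{split}
X^5&+T^2X^4-(2T^3+6T^2+10T+10)X^3\\
&+(T^4+5T^3+11T^2+15T+5)X^2+(T^3+4T^2+10T+10)X+1 .
\end{split}
\end{equation}
The values $T=-2$ and $T=-1$ both give the real subfield of the eleventh
cyclotomic field. As far as we know, it has remained open whether this family has
only finitely many coincidences, and no theorem of this kind was available for a
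class of families of arbitrary degree.

\smallskip
Let $f\in\Z[T,X]$ be absolutely irreducible and monic in $X$, of degree $d\ge3$
in $X$. Put
$$
F=\Q(T)[X]/(f),\qquad K_m=\Q[X]/(f(m,X))\quad(m\in\Z),
$$
and let $R$ be the integral closure of $\Z[T]$ in $F$. The elements of
$R^\times$ are the \emph{parametric units}. Their group has rank at most $d-1$,
and we say that $f$ is \emph{full} if the rank is equal to $d-1$. In that case
$K_m$ is a totally real field for all large $|m|$ (\S\ref{sec:log}). For a
second polynomial $f'$ we write $F'$ and $K'_n$; primes never denote
derivatives. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ and $f'$ be full, of the same degree $d\ge3$.

{\rm (i)} There is an effectively computable number $N=N(f)$ with the following
property. For distinct integers $m,n$ with $\max\{|m|,|n|\}\ge N$, we have
$K_m\simeq K_n$ if and only if $F$ has an automorphism which sends $T$ to $c-T$,
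where $c=m+n$. At most one integer $c$ admits such an automorphism.

{\rm (ii)} One can effectively compute a number $N=N(f,f')$ and a finite,
possibly empty, list of pairs $(g,g')$ of nonconstant polynomials in $\Q[T]$
with the following properties. For each pair, there is $p_0\in\Q[S,X]$ such that
$p_0(g(T),X)$ and $p_0(g'(T),X)$ define the extensions $F$ and $F'$ of $\Q(T)$.
For integers $m,n$ with $\max\{|m|,|n|\}\ge N$, we have $K_m\simeq K'_n$ if and
only if
$$
g(m)=g'(n)
$$
for one of the pairs in the list.
\end{theorem}

By part (i), the fields $K_m$ attached to large positive $m$ are pairwise
non-isomorphic. By part (ii), two full families have only finitely many fields in
common, unless both arise from one family by polynomial substitutions. Nothing is
assumed on the Galois group or on the square factors of the discriminant, and the
parametric units need not specialize to fundamental units.

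\begin{corollary}\label{cor:examples}
{\rm (i)} For the polynomial \eqref{eq:lehmer} of Lehmer, and for the polynomial
\begin{equation}\label{eq:wash}
X^4-T^2X^3-(T^3+2T^2+4T+2)X^2-T^2X+1
\end{equation}
of Washington \cite{W}, the set of pairs of integers $m\ne n$ with
$K_m\simeq K_n$ is finite and can be effectively determined.

{\rm (ii)} Let $d\ge3$, and let $r_1,\dots,r_d\in\Z[T]$ be distinct polynomials
whose differences are not all constant. For
\begin{equation}\label{eq:split}
f=(X-r_1(T))\cdots(X-r_d(T))\pm1,
\end{equation}
the set of pairs of positive integers $m\ne n$ with $K_m\simeq K_n$ is finite
and can be effectively determined.
\end{corollary}

The families \eqref{eq:split} include those of Ankeny, Brauer and Chowla
\cite{ABC}. Our solution is effective but not numerical: we do not compute $N$.
In particular, we do not decide whether $\{-2,-1\}$ is the only coincidence in
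the family of Lehmer.

\smallskip
Here is the plan of the proof. If $K_m\simeq K'_n$ and $|m|\le|n|$, the two
systems of parametric units differ by a rational matrix $A$. Baker's method
bounds the height of $A$ by a power of $\log|m|$. We then eliminate $\log|m|$ and
$\log|n|$ from the matrix equation which defines $A$. A monodromy argument shows
that a nontrivial relation survives, and this relation forces $\log|n|/\log|m|$
to be very close to one of finitely many rational numbers. A norm argument turns
this approximation into an exact identity between units
(Proposition~\ref{prop:identity}), from which both parts of the theorem follow.

Two of these devices come from earlier work. Bounding the exponents of units by
Baker's method, and then forcing linear relations among them by expanding the
logarithms of the units, goes back to E.~Thomas \cite{T}; for a version with two
parameters, see C.~Levesque and M.~Waldschmidt \cite{LW}. The matrix $A$, with its
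denominator bounded by a unit index, is used by Lu \cite[\S3]{Lu} for his cubic
family, where it is shown to be scalar from explicit estimates for the roots. Such
estimates are replaced here by the arguments of \S\S\ref{sec:mono},
\ref{sec:compare} and \ref{sec:identity}.

\section{Related results}

For an arbitrary cover of the projective line, R.~Dvornicich and U.~Zannier
\cite{DZ} proved that there are $\gg M/\log M$ distinct fields among those
generated by the fibres over $1,\dots,M$. Yu.~Bilu and F.~Luca \cite{BL} improved
this bound and conjectured that it can be replaced by $\gg M$. H.~Hasson and
A.~Obus \cite{HO} derived this from the $abc$ conjecture. When $T$ has at least
three poles, a theorem of P.~Corvaja and U.~Zannier \cite{CZ} implies that each
field occurs a bounded number of times. These statements leave room for infinitely
many coincidences. For a full family, Theorem~\ref{thm:main} shows that the number
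of isomorphism classes among $K_1,\dots,K_M$ is $M-O(1)$. We use neither the $abc$
conjecture nor the recently announced proofs of Vojta's conjecture.

For solvable quintic polynomials, A.~Hoshi and K.~Miyake \cite{HM} gave a
criterion, in terms of resolvents, which decides whether two given parameters
yield the same field. The solution of the problem for the simplest quartic fields
in \cite{Z} was preceded by partial results of Hoshi \cite{H4} and of D.~Pincus
and L.~Washington \cite{PW}. A family of complex cubic fields is treated by
I.~Kimura and H.~Umemoto \cite{KU}. The papers \cite{H3,H6,KU,Lu,Z} determine all
coincidences in one family, whereas our theorem gives an effective bound for a
whole class of families.

\section{A remark on the hypotheses}

The condition $d\ge3$ is needed. The roots of $X^2-2TX+1$ are parametric units,
and yet $K_m\simeq K_{2m^2-1}$ for all $m\ge2$. The condition on the units cannot
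be dropped either, since for $X^d-T$ we have $K_m\simeq K_{2^dm}$.

Polynomials $g,g'$ of higher degree do occur in part (ii). Substituting $T^2$ and
$2T^2+1$ in the polynomial of Shanks, we get two full families which have a common
field for every solution of the Pell equation $m^2=2n^2+1$.

\section{Notation and auxiliary results}\label{sec:tools}

The positive constants $\kappa_1,\kappa_2,\dots$, and those implied by $O$, $\ll$
and $\asymp$, are effectively computable in terms of $f$ and $f'$. A quantity is
\emph{large} if it exceeds a suitable constant of this kind. Since $d-1$
independent parametric units are assumed to exist, they can be found by
enumeration.

An element of $\Q((1/T))$ which is algebraic over $\Q(T)$ converges for large
$|T|$. If it is not zero, it does not vanish for large $|T|$. Both statements are
effective, and we apply them only to finitely many series depending on $f$ and
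$f'$.

Let $e_1,\dots,e_d$ be the canonical basis of $\Z^d$, and put
$$
\Lambda=\{a\in\Z^d\;:\;a_1+\dots+a_d=0\},\qquad V=\Lambda\otimes\Q .
$$
We fix a basis of $\Lambda$ and identify endomorphisms of $V$ with matrices. The
identity is $I$. If $K$ is a totally real field with embeddings
$\sigma_1,\dots,\sigma_d$ and $\eta$ is a unit of $K$, we write
$$
\ell(\eta)=(\log|\sigma_1\eta|,\dots,\log|\sigma_d\eta|)\in V\otimes\R .
$$

We need the following consequence of the theorem of A.~Baker and G.~W\"ustholz
\cite{BW}.

\begin{proposition}\label{prop:baker}
Let $\alpha_1,\dots,\alpha_s$ be positive real algebraic numbers in a field of
degree at most $D$. Assume that the absolute logarithmic height of $\alpha_i$ is
at most $H_i$, where $H_i\ge1$. Let $b_1,\dots,b_s$ be integers of absolute value
at most $B$, where $B\ge3$. If $\Xi=b_1\log\alpha_1+\dots+b_s\log\alpha_s$ is not
zero, then
$$
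\log|\Xi|\ge-C(s,D)\,H_1\cdots H_s\log B,
$$
where $C(s,D)$ is effectively computable.
\end{proposition}

\begin{lemma}\label{lem:index}
Let $K$ be a totally real field of degree $d$, and let $\eta_1,\dots,\eta_{d-1}$
be independent units of $K$ with $\|\ell(\eta_i)\|\le H$. There is a positive
integer $q\ll H^{d-1}$ such that every unit $\eta$ of $K$ satisfies
$$
\eta^q=\pm\eta_1^{b_1}\cdots\eta_{d-1}^{b_{d-1}}
\quad\hbox{with}\quad b_i\in\Z,\quad |b_i|\ll\|\ell(\eta)\|\,H^{d-2}.
$$
\end{lemma}

\begin{proof}
Only finitely many algebraic integers of degree at most $d$ have all their
conjugates of absolute value at most $2$. Hence the nonzero vectors of the unit
lattice of $K$ have length $\gg1$, and this lattice has covolume $\gg1$. Let $q$
be the index, and $\Delta$ the covolume, of the sublattice spanned by the
$\ell(\eta_i)$. Then $q\ll\Delta\ll H^{d-1}$. Cramer's rule gives
$|b_i|\ll q\|\ell(\eta)\|H^{d-2}/\Delta$.
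\end{proof}

\section{The logarithms of the parametric units}\label{sec:log}

The divisor of a parametric unit has degree $0$ and is supported on the places of
$F$ above $T=\infty$. As $f$ is absolutely irreducible, a parametric unit with
trivial divisor is rational, hence equal to $\pm1$. So the rank of $R^\times$ is
less than the number of places above $\infty$, which is at most $d$.

From now on, $f$ is full. Then there are exactly $d$ such places, all rational and
unramified. They correspond to $d$ embeddings over $\Q(T)$,
$$
\iota_1,\dots,\iota_d\colon F\longrightarrow\Q((1/T)).
$$
The \emph{degree vectors} $(\deg\iota_1u,\dots,\deg\iota_du)$ of the parametric
units $u$ form a subgroup of finite index in $\Lambda$. Choose an even integer
$h>0$ such that this subgroup contains $(h/2)\Lambda$. We use the same $h$ for $f$
and $f'$. For $a\in\Lambda$, let $u_a$ be the square of a parametric unit with
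degree vector $(h/2)a$. It is uniquely determined and has norm $1$, the map
$a\mapsto u_a$ is a homomorphism, and
$$
\iota_ju_a=c_j(a)\,T^{ha_j}\bigl(1+O(1/T)\bigr)
\quad\hbox{with}\quad c_j(a)\in\Q_{>0}.
$$
If the coordinates of $a$ are distinct, then $u_a$ has $d$ distinct conjugates,
so it generates $F$ over $\Q(T)$.

Let $|m|$ be large. Then $m$ is not a zero of the discriminant of $f$, so
$T\mapsto m$ defines a ring homomorphism $u\mapsto u(m)$ from $R$ to the ring of
integers of $K_m$. Evaluating the roots of $f$ in $\Q((1/T))$ at $T=m$, we obtain
$d$ distinct homomorphisms $\sigma_j\colon K_m\to\R$. The number
$\sigma_j(u_a(m))$ is positive, and it is the value of the series $\iota_ju_a$ at
$T=m$. Taking logarithms, we find
$$
\ell(u_a(m))=h\,L(m)a\qquad(a\in\Lambda),
$$
where
\begin{equation}\label{eq:L}
L(m)=(\log|m|)\,I+\Gamma+E(1/m),\qquad E(s)=\sum_{k\ge1}E_ks^k .
\end{equation}
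Here the $E_k$ belong to $\End(V)$, so they are \emph{rational} matrices, and
$\|E_k\|\le\kappa_1^k$. The matrix $\Gamma$ is given by
$\Gamma a=h^{-1}(\log c_j(a))_j$. Thus
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_p\Gamma_p\log p\quad\hbox{with}\quad\Gamma_p\in\End(V),
\end{equation}
the sum being over a finite set of primes which depends only on $f$.

For large $|m|$ the matrix $L(m)$ is invertible, so $K_m$ contains $d-1$
independent units. A product of two or more fields of total degree $d$ has unit
rank at most $d-2$. Therefore $K_m$ is a field, and it is totally real.

We denote by $\iota'_j$, $u'_a$, $c'_j$, $L'$, $\Gamma'$, $E'$ the corresponding
objects for $f'$. They depend on the numbering of the $\iota'_j$. All constants
are chosen to be valid for each of the $d!$ numberings.

\section{The span of the matrices $E_k$}\label{sec:mono}

Let $\calE\subset\End(V)$ be the $\Q$-vector space spanned by $I$ and all the
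$E_k$. Define $\calE'$ in the same way for $f'$.

\begin{lemma}\label{lem:span}
{\rm (i)} The space $\calE$ is spanned by $I$ and the $E_k$ with $k\le\kappa_2$.

{\rm (ii)} We have $\dim\calE\ge2$.

{\rm (iii)} If $\dim\calE=2$, then $d=3$ and $\Gamma$ is a scalar matrix.
\end{lemma}

\begin{proof}
Let $\Omega\subset\Q((1/T))$ be the compositum of the fields $\iota_j(F)$. It is a
Galois extension of $\Q(T)$, whose group $G$ permutes the $\iota_j$ transitively.
Consider the matrix
$$
M=I-\sum_{k\ge1}kE_kT^{-k}.
$$
Logarithmic differentiation gives, for $a\in\Lambda$,
\begin{equation}\label{eq:M}
Ma=(\iota_1\nu_a,\dots,\iota_d\nu_a),\quad\hbox{where}\quad
\nu_a=\frac{T}{h\,u_a}\,\frac{du_a}{dT}\in F .
\end{equation}
In particular, the entries of $M$ lie in $\Omega$. A $\Q$-linear form $\varphi$ on
$\End(V)$, extended by linearity, vanishes on $\calE$ if and only if
$\varphi(M)=0$.

(i) The function $\varphi(M)$ is a $\Q$-linear combination of the entries of $M$.
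So its number of poles is bounded independently of $\varphi$, say by $\kappa_2$.
If it is not zero, its order as a series in $1/T$ is at most $\kappa_2$. Hence a
form which vanishes on $I$ and on the $E_k$ with $k\le\kappa_2$ vanishes on
$\calE$.

(ii) Let $\gamma\in G$. By \eqref{eq:M}, applying $\gamma$ to the entries of $M$
gives $P_\gamma M$, where $P_\gamma$ is the permutation of the coordinates defined
by $\gamma$. If $\varphi$ vanishes on $\calE$, then
$$
\varphi(P_\gamma M)=\gamma\bigl(\varphi(M)\bigr)=0 .
$$
The constant term of the left side is $\varphi(P_\gamma)$. It follows that $\calE$
contains all the $P_\gamma$. By transitivity, the images of
$e_1-\frac1d(1,\dots,1)$ under the $P_\gamma$ span $V$. Therefore
$\dim\calE\ge d-1\ge2$.

(iii) If $\dim\calE=2$, the last inequality gives $d=3$. The six permutations of
three coordinates span $\End(V)$, which has dimension $4$. So $G$ has order $3$,
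and $F/\Q(T)$ is Galois. A generator $\tau$ of its group preserves $R$ and
satisfies $\iota_j\tau=\iota_{j+1}$ for a suitable cyclic ordering of the indices.
Put $(Pa)_j=a_{j+1}$. The uniqueness of the $u_a$ gives $\tau(u_a)=u_{Pa}$, whence
$c_{j+1}(a)=c_j(Pa)$. Thus $\Gamma$ commutes with $P$, which is a rotation of order
$3$ of the Euclidean plane $V\otimes\R$.

Weil's reciprocity law \cite[Ch.~III]{Se} states that the product of the tame
symbols of two functions, over all points of a smooth projective curve, is $1$.
For $u_a$ and $u_b$, only the three points above $\infty$ contribute, and the
orders are even. So the law reads
$$
\prod_j c_j(a)^{hb_j}=\prod_j c_j(b)^{ha_j}.
$$
This says that $\Gamma$ is self-adjoint. A self-adjoint endomorphism of the plane
which commutes with a rotation of order $3$ is scalar.
\end{proof}

We take $\kappa_2$ large enough for (i) to hold for $\calE'$ as well.

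\section{An upper bound for $|n|$}

\begin{lemma}\label{lem:upper}
Let $|n|$ be large. If $K'_n$ contains independent units
$\eta_1,\dots,\eta_{d-1}$ with $\|\ell(\eta_i)\|\le H$, where $H\ge2$, then
$$
\log|n|\ll H^d .
$$
\end{lemma}

\begin{proof}
Put $y=\log|n|$ and $a=e_2-e_3$. Since $a_1=0$ and $a\neq0$, the series
$\iota'_1u'_a$ is a nonconstant power series in $1/T$, with constant term
$c=c'_1(a)$. Hence
$$
0<|\log\sigma_1(u'_a(n))-\log c|\ll1/|n| .
$$
Apply Lemma~\ref{lem:index} to $\eta=u'_a(n)$, for which $\|\ell(\eta)\|\ll y$. We
obtain integers $q\ll H^{d-1}$ and $b_i\ll yH^{d-2}$ such that
$$
0<\Bigl|\sum_{i=1}^{d-1}b_i\log|\sigma_1\eta_i|-q\log c\Bigr|\ll H^{d-1}/|n| .
$$
The heights of the $\eta_i$ are $\ll H$ and the height of $c$ is $\ll1$.
Proposition~\ref{prop:baker} gives $y\ll H^{d-1}\log(Hy)$. Therefore
$y\ll H^{d-1}\log H$.
\end{proof}

Until the end of \S\ref{sec:identity}, we assume that
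$$
K_m\simeq K'_n,\qquad |m|\le|n|,\qquad |n|\hbox{ is large}.
$$
If $|m|$ is bounded, then $K_m$ is one of finitely many fields. In each of them we
can compute $d-1$ independent units, and Lemma~\ref{lem:upper} bounds $|n|$. So we
may assume that $|m|$ is as large as we please. Put
$$
x=\log|m|,\qquad y=\log|n| .
$$
Using Lemma~\ref{lem:upper} with the units $u_a(m)$, where $a$ runs over the basis
of $\Lambda$, we get
\begin{equation}\label{eq:yx}
x\le y\ll x^d .
\end{equation}

\section{The matrix $A$}

We identify $K_m$ with $K'_n$, and we number the $\iota'_j$ so that the two
numberings of the real embeddings of this field agree. Define the invertible
matrix $A$ by $L(m)A=L'(n)$, that is,
\begin{equation}\label{eq:A}
\bigl(xI+\Gamma+E(1/m)\bigr)A=yI+\Gamma'+E'(1/n).
\end{equation}

Call a rational number \emph{moderate} if its numerator and its denominator are at
most $x^{O(1)}$ in absolute value. Sums, products and quotients of a bounded number
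of moderate numbers are moderate. A nonzero moderate number has absolute value
between $x^{-O(1)}$ and $x^{O(1)}$. In particular, a moderate number of absolute
value at most $x^{O(1)}/|m|$ is zero, because $|m|=e^x$ is large.

The columns of $A$ are the coordinates of the vectors $\ell(u'_a(n))$ in the basis
formed by the $\ell(u_a(m))$, where $a$ runs over the basis of $\Lambda$. By
Lemma~\ref{lem:index} and \eqref{eq:yx}, \emph{the entries of $A$ are moderate
rational numbers}.

\begin{lemma}\label{lem:phi}
There is a linear form $\varphi$ on $\End(V)$, with moderate coefficients, such
that
$$
\varphi(I)=\varphi(A)=0\quad\hbox{and}\quad
\varphi(E_kA)\ne0\ \hbox{ for some }k\le\kappa_2 .
$$
\end{lemma}

\begin{proof}
By Cramer's rule, the space of forms vanishing on $I$ and $A$ has a basis with
moderate coefficients. If no element of this basis is suitable, then
Lemma~\ref{lem:span}(i) gives
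$$
\calE A\subset\Span(I,A).
$$
We derive a contradiction. By Lemma~\ref{lem:span}(ii), both spaces have dimension
$2$, so they are equal and $A$ is not scalar. By Lemma~\ref{lem:span}(iii), $d=3$
and $\Gamma$ is scalar. The matrices now have size $2$, so the Cayley--Hamilton
theorem shows that
$$
\calE=\Span(A^{-1},I)=\Span(I,A)
$$
and that this space is an algebra. Since $L(m)$ lies in $\calE\otimes\R$, so does
$L'(n)=L(m)A$.

Let $\psi$ run over a fixed basis of the forms vanishing on $\calE$. Then
$$
\psi(\Gamma')+\sum_{k\ge1}\psi(E'_k)\,n^{-k}=0 .
$$
This is the value at $1/n$ of one of finitely many convergent power series which
depend only on $f$ and $f'$. As $|n|$ is large, the series is identically zero.
This step is effective, by \eqref{eq:Gamma} and Lemma~\ref{lem:span}(i). Hence
$\calE'\subset\calE$, and Lemma~\ref{lem:span} shows that $\Gamma'$ is scalar too.

Write $\Gamma=\beta I$ and $\Gamma'=\beta'I$. From \eqref{eq:A} we get
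$$
A=\frac{y+\beta'}{x+\beta}\,I+O\Bigl(\frac{y}{|m|}\Bigr).
$$
The off-diagonal entries of $A$, and the difference of its diagonal entries, are
therefore moderate numbers which are $O(x^d/|m|)$. They vanish, so $A$ is scalar.
This is the desired contradiction.
\end{proof}

\section{Comparison of $\log|m|$ with $\log|n|$}\label{sec:compare}

\begin{lemma}\label{lem:compare}
There are positive integers $k,k'\le\kappa_2$ such that
$$
k'y-kx=O(\log x).
$$
\end{lemma}

\begin{proof}
Apply the form $\varphi$ of Lemma~\ref{lem:phi} to \eqref{eq:A}. The terms $xA$
and $yI$ disappear, and there remains
\begin{equation}\label{eq:elim}
\varphi(\Gamma A-\Gamma')=\varphi\bigl(E'(1/n)\bigr)-\varphi\bigl(E(1/m)A\bigr).
\end{equation}
The right side has absolute value at most $x^{O(1)}/|m|$. By \eqref{eq:Gamma}, the
left side is a linear form, with moderate coefficients, in the logarithms of a
fixed finite set of primes. If it were not zero, then clearing denominators and
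using Proposition~\ref{prop:baker} would show that its absolute value is at least
$x^{-O(1)}$. This is impossible for large $|m|$. Hence
\begin{equation}\label{eq:tails}
\varphi\bigl(E(1/m)A\bigr)=\varphi\bigl(E'(1/n)\bigr).
\end{equation}

Let $k$ be the least index with $\varphi(E_kA)\ne0$, so that $k\le\kappa_2$. The
number $\varphi(E_kA)$ is moderate, and $|\varphi(E_iA)|\le x^{O(1)}\kappa_1^i$
uniformly in $i$. Therefore
$$
\varphi\bigl(E(1/m)A\bigr)=\varphi(E_kA)\,m^{-k}
\Bigl(1+O\bigl(x^{O(1)}/|m|\bigr)\Bigr).
$$
So the left side of \eqref{eq:tails} is not zero, and the logarithm of its absolute
value is $-kx+O(\log x)$.

It follows that $\varphi(E'_i)\ne0$ for some $i$. Let $k'$ be the least such index.
Since $\varphi(I)=0$, Lemma~\ref{lem:span}(i) gives $k'\le\kappa_2$. As
$|n|\ge|m|$, the same computation shows that the logarithm of the absolute value of
the right side of \eqref{eq:tails} is $-k'y+O(\log x)$.
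\end{proof}

\section{An identity between units}\label{sec:identity}

\begin{proposition}\label{prop:identity}
With $k$ and $k'$ as in Lemma~{\rm\ref{lem:compare}}, we have
\begin{equation}\label{eq:identity}
u_a(m)^k=u'_a(n)^{k'}\qquad\hbox{for all }a\in\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
Both sides are homomorphisms in $a$, so it suffices to treat $a=e_i-e_l$ with
$i\ne l$. Consider the unit
$$
w=u'_a(n)^{k'}u_a(m)^{-k}
$$
of $K_m$. By \eqref{eq:L} and Lemma~\ref{lem:compare},
$$
\ell(w)=h(k'y-kx)\,a+O(1)=O(\log x).
$$
So all the conjugates of $w$ have absolute value at most $x^{O(1)}$.

Since $d\ge3$, there is an index $j$ different from $i$ and $l$. Then $a_j=0$, and
$$
\sigma_jw=c+O(1/|m|),\quad\hbox{where}\quad c=c'_j(a)^{k'}c_j(a)^{-k}.
$$
The positive rational number $c$ belongs to a finite set depending only on $f$ and
$f'$. Let $b$ be its denominator. The norm of $b(w-c)$ is a rational integer of
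absolute value at most $x^{O(1)}/|m|$, so it is zero. Thus $w=c$ is a positive
rational unit, and $w=1$.
\end{proof}

\section{Proof of the first part of Theorem \ref{thm:main}}

Let $\mathcal B\subset\C$ be the set of branch points of $F/\Q(T)$. It is finite.
It is not empty, because $f$ is absolutely irreducible of degree $d>1$ and $\C$ is
simply connected. If an automorphism of $F$ sends $T$ to $\delta T+c$, then
$\mathcal B$ is stable under $t\mapsto\delta t+c$. For $\delta=1$ this forces
$c=0$. For $\delta=-1$ it forces $c/2$ to be the barycentre of $\mathcal B$. This
proves the uniqueness of $c$.

Suppose that $F$ has an automorphism sending $T$ to $c-T$. Then $f(c-T,X)$ has a
root in $F$. Specializing, we see that $f(c-m,X)$ has a root in $K_m$ for large
$|m|$. Both $K_m$ and $K_{c-m}$ are then fields of degree $d$, so they are
isomorphic.

Conversely, let $K_m\simeq K_n$ with $m\ne n$, $|m|\le|n|$ and $|n|$ large. We apply
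Proposition~\ref{prop:identity} with $f'=f$. The $\iota'_j$ are the $\iota_j$ in
some order, so
$$
\Gamma'=P\Gamma P^{-1},\qquad E'_i=PE_iP^{-1}\quad(i\ge1)
$$
for a permutation $P$ of the coordinates. The identity \eqref{eq:identity} gives
\begin{equation}\label{eq:kL}
k\bigl(xI+\Gamma+E(1/m)\bigr)=k'\bigl(yI+\Gamma'+E'(1/n)\bigr).
\end{equation}

\smallskip
\emph{We first show that $k=k'$.} For a matrix $Y$, write
$Y^\circ=Y-\frac{\operatorname{tr}Y}{d-1}I$. By \eqref{eq:kL},
$$
(k\Gamma-k'\Gamma')^\circ=k'E'(1/n)^\circ-kE(1/m)^\circ=O(1/|m|).
$$
The left side belongs to a finite set depending only on $f$, so it is zero. By
Lemma~\ref{lem:span}(ii), there is a least index $s$ with $E_s^\circ\ne0$. It is
also the least index with $(E'_s)^\circ\ne0$. Comparing the sizes of
$kE(1/m)^\circ$ and $k'E'(1/n)^\circ$, we obtain $|m|^{-s}\asymp|n|^{-s}$, that is,
$y-x=O(1)$. On the other hand, \eqref{eq:kL} gives $k'y-kx=O(1)$. As $x$ is large,
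$k=k'$.

Now take traces in \eqref{eq:kL}. Since $\Gamma$ and $\Gamma'$ have the same trace,
we get $y-x=O(1/|m|)$. Hence
$$
n=\delta m+c\quad\hbox{with}\quad\delta=\pm1,\quad c\in\Z,\quad c=O(1).
$$

\smallskip
\emph{Next we construct the automorphism.} Fix $a\in\Lambda$ with distinct
coordinates. The units in \eqref{eq:identity} are totally positive, so
$u_a(m)=u'_a(n)$. Therefore the algebraic Laurent series
$$
(\iota_1u_a)(T)-(\iota'_1u'_a)(\delta T+c)
$$
vanishes at $T=m$. There are only finitely many choices for $P$, $\delta$ and $c$,
and $|m|$ is large, so this series is zero. Each of $u_a$ and $u'_a$ generates $F$
over $\Q(T)$. Consequently, the automorphism $T\mapsto\delta T+c$ of $\Q((1/T))$
maps $\iota'_1(F)$ onto $\iota_1(F)$, and it induces an automorphism of $F$ which
sends $T$ to $\delta T+c$. If $\delta=1$, then $c=0$ and $m=n$, which is excluded.
So $\delta=-1$ and $c=m+n$. \qed

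\section{Proof of the second part of Theorem \ref{thm:main}}

Fix $a\in\Lambda$ with distinct coordinates. Consider one of the finitely many
choices of a numbering of the $\iota'_j$ and of positive integers
$k,k'\le\kappa_2$. Let $p(T,X)$ and $p'(T,X)$ in $\Z[T,X]$ be the minimal
polynomials over $\Q(T)$ of $u_a^k$ and of $(u'_a)^{k'}$. They have degree $d$ in
$X$, and they define $F$ and $F'$.

Let $K_m\simeq K'_n$ with $\max\{|m|,|n|\}$ large. The conclusion of
Proposition~\ref{prop:identity} is symmetric in the two families. So $|m|$ and
$|n|$ are both large, and for one of our choices we have
\begin{equation}\label{eq:pp}
p(m,X)=p'(n,X).
\end{equation}
Conversely, \eqref{eq:pp} with $|m|$ and $|n|$ large implies $K_m\simeq K'_n$.
Indeed, the conjugates of $u_a(m)^k$ have distinct orders of magnitude, so this
unit generates $K_m$, and likewise $u'_a(n)^{k'}$ generates $K'_n$. It remains to
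solve \eqref{eq:pp} for each choice.

The coefficients of $p$, as a polynomial in $X$, belong to $\Z[T]$ and are not all
constant. By L\"uroth's theorem, in the form valid for subfields containing a
nonconstant polynomial \cite[Ch.~1]{Sc}, they generate a field $\Q(g)$ with
$g\in\Q[T]$. Since $\Q(g)\cap\Q[T]=\Q[g]$, we can write
$$
p(T,X)=p_0(g(T),X),\qquad p'(T,X)=p'_0(g'(T),X),
$$
with $p_0,p'_0\in\Q[S,X]$, where $g'$ is obtained from $p'$ in the same way. The
$d$ non-leading coefficients of $p_0(S,X)$ give a birational polynomial
parametrization of an irreducible curve $\mathcal Z$ in affine $d$-space. Those of
$p'_0$ parametrize a curve $\mathcal Z'$. The polynomials $g,g'$ and the two curves
can be computed by elimination.

If $\mathcal Z\ne\mathcal Z'$, their intersection is finite, and \eqref{eq:pp}
bounds $|m|$ and $|n|$ effectively. We discard this choice.

If $\mathcal Z=\mathcal Z'$, the two parametrizations differ by a homography defined
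over $\Q$. It fixes $\infty$, which is the only pole of the coordinates, so it is an
affine map. After composing $g'$ with this map, we may assume that $p'_0=p_0$. A
birational parametrization is injective outside a finite computable set of
parameters. Hence, for large $|m|$ and $|n|$, equation \eqref{eq:pp} is equivalent
to $g(m)=g'(n)$. We put $(g,g')$ in the list.

Finally, if $g(m)=g'(n)$ and one of $|m|,|n|$ is large, then so is the other. The
list therefore has the required properties. \qed

\section{Some examples}

We now prove Corollary~\ref{cor:examples}. Let $\theta$ be the class of $X$ in $F$.
If $f$ is irreducible over $\Q(T)$ and has a root in $\Q((1/T))$, then $\Q$ is
algebraically closed in $F$, so $f$ is absolutely irreducible. In each case we check
that $f$ is full. Once Theorem~\ref{thm:main} bounds $|m|$ and $|n|$, the remaining
pairs can be tested by factoring polynomials over number fields.

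\subsection*{The quintic fields of Lehmer}
By \cite{Le,SW}, the polynomial \eqref{eq:lehmer} defines a cyclic extension of
$\Q(T)$ of degree $5$, and its discriminant is
$$
(T^3+5T^2+10T+7)^2\,(T^4+5T^3+15T^2+25T+25)^4 .
$$
Its Newton polygon at infinity shows that its roots have degrees $2,1,1,-1,-3$. The
root of degree $2$ lies in $\Q((1/T))$, and so do the others, as $F$ is Galois. The
conjugates of $\theta$ are parametric units, and their degree vectors are the cyclic
shifts of a nonzero vector of $V$. Since $V$ is an irreducible rational
representation of the cyclic group of order $5$, these vectors span $V$. So $f$ is
full.

Both factors of the discriminant are irreducible modulo $2$. Every branch point is
totally ramified, so the discriminant vanishes there to order at least $4$. The set
$\mathcal B$ is nonempty and stable under conjugation over $\Q$, so it consists of
the four zeros of the quartic factor. Their barycentre is $-5/4$. An automorphism
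sending $T$ to $c-T$ would have $c=-5/2$, which is not an integer.

\subsection*{The quartic fields of Washington}
For the polynomial \eqref{eq:wash}, the element $\xi=\theta+\theta^{-1}$ is a root of
$$
Q(Y)=Y^2-T^2Y-(T^3+2T^2+4T+4),
$$
whose discriminant is $(T+2)^2(T^2+4)$. So $\xi$ generates
$F_2=\Q(T,\sqrt{T^2+4})$, and $F=F_2(\sqrt{\xi^2-4})$. The norm of $\xi^2-4$ is
$$
Q(2)\,Q(-2)=T^2(T+2)^2(T^2+4).
$$
This is $T^2+4$ times a square, so $F/\Q(T)$ is cyclic of degree $4$.

The roots have the distinct degrees $2,1,-1,-2$, and therefore lie in $\Q((1/T))$.
The element of order $2$ of the Galois group sends $\theta$ to $\theta^{-1}$. With a
cyclic numbering of the embeddings, the degree vectors of the conjugates of $\theta$
thus span the plane $a_1+a_3=a_2+a_4=0$. The parametric unit $(T+\sqrt{T^2+4})/2$ has
degree vector $\pm(1,-1,1,-1)$. So $f$ is full.

An automorphism sending $T$ to $c-T$ preserves the unique quadratic subextension
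$F_2$, whose branch points are $\pm2i$. Hence $c=0$. Now $2\notin\mathcal B$, by the
formula for the norm. On the other hand, we have
$$
\xi-2=\tfrac12(T+2)\bigl(T-2\pm\sqrt{T^2+4}\bigr),
$$
so $\xi^2-4$ has a simple zero at each point of $F_2$ above $-2$, and
$-2\in\mathcal B$. There is no such automorphism, and part (i) of the corollary is
proved.

\subsection*{Split families}
Let $f$ be given by \eqref{eq:split}. For each $j$, the product
$\prod_{i\ne j}(r_j-r_i)$ has positive degree. Hence the map
$$
z\longmapsto\mp\prod_{i\ne j}(r_j-r_i+z)^{-1}
$$
is a contraction of the set of series of negative degree in $\Q((1/T))$. Its fixed
point $z_j$ gives a root $\theta_j=r_j+z_j$ of $f$, and these $d$ roots are distinct.
Put $\mu_{ij}=\deg(\theta_j-r_i)$. Then
$$
\mu_{ij}=\deg(r_j-r_i)\ge0\quad(i\ne j),\qquad
\mu_{jj}=-\sum_{i\ne j}\mu_{ij}.
$$
Up to sign, $(\mu_{ij})$ is the Laplacian matrix of a weighted graph in which $i$ and
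$j$ are joined when $r_i-r_j$ is not constant. This graph is complete multipartite
with at least two parts, so it is connected. The kernel of $(\mu_{ij})$ is therefore
spanned by $(1,\dots,1)$.

Consider a monic factor of $f$ in $\Z[T][X]$, with roots $\theta_j$ for $j\in J$. Its
value at $X=r_i$ divides $\pm1$, so $\sum_{j\in J}\mu_{ij}=0$ for all $i$. Thus $J$ is
empty or equal to $\{1,\dots,d\}$, and $f$ is irreducible. The elements $\theta-r_i$
are parametric units whose degree vectors are the rows of $(\mu_{ij})$. So $f$ is full.
Only finitely many pairs of positive integers have a given sum, and part (ii) of the
corollary follows from Theorem~\ref{thm:main}(i). \qed

\end{document}
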